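\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{note}{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\dAF}{d_{\mathrm{AF}}}
\newcommand{\dcut}{d_{\mathrm{cut}}}
\newcommand{\rmax}{r_{\max}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dotle}{\mathrel{\dot\le}}

\begin{document}

\title{DMT of Multi-hop Cooperative Networks: The Optimal Tradeoff of Amplify-and-Forward Relaying}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best diversity-multiplexing gain tradeoff (DMT) that amplify-and-forward (AF) relaying can achieve in an arbitrary single-source single-sink network with slow Rayleigh fading. The network may contain cycles, its nodes may have any number of antennas, and each relay may be full-duplex or half-duplex. The answer is a cut-set bound taken over \emph{fractional} cuts, which assign to each relay a number between $0$ and $1$. No linear protocol that is independent of the channel realization does better. The bound is approached by an explicit protocol in which the relays forward delayed copies of their samples.

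We evaluate the bound for several families. In every single-antenna full-duplex network it equals $M(1-r)^+$, where $M$ is the min-cut. In fully connected layered networks it equals the lower convex envelope of the cut-set bound. It meets the cut-set bound in complete networks, and in half-duplex two-hop networks with a direct link and two or more interfering relays. Examples show that AF relaying can fall short of the cut-set bound, even when that bound is a straight line.
\end{abstract}

\section{Introduction}

A relay that retransmits linear combinations of what it hears needs neither a decoder nor channel knowledge. This paper determines how much of the DMT of a multi-hop network is available to such relays.

\subsection{Prior Work}

The DMT was introduced by Zheng and Tse \cite{ZheTse}. For relay networks it is bounded above by the cut-set bound \cite{YukErk}.

\subsubsection{Two-hop Networks}
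Azarian \emph{et al.} \cite{AzaGamSch} found the best AF protocol for one half-duplex relay. With $K$ half-duplex relays and a direct link, the cut-set bound is $(K+1)(1-r)^+$. When the relays cannot hear each other, it is approached by the slotted AF protocol of Yang and Belfiore \cite{YanBelSaf} and attained by the nonlinear scheme of Pawar \emph{et al.} \cite{PAT}. Oveis Gharan \emph{et al.} \cite{GBK1} allow links between relays, but no direct link.

For full-duplex multi-antenna networks without a direct link, AF relaying attains the cut-set bound. This was shown for one relay in \cite{GBK2}, and for distributed relays by Pedarsani, L\'ev\^eque and Yang \cite{PLY}.

\subsubsection{Multi-hop Networks}
Sreeram, Birenjith and Kumar \cite{Part1} proved that AF protocols achieve the maximum diversity of every network (see also \cite{GBK1}) and the maximum multiplexing gain of every full-duplex network. Between these end points they achieved $M(1-r)^+$ in single-antenna full-duplex networks with min-cut $M$. For this they assumed that the graph is acyclic or has $M$ edge-disjoint paths without shortcuts. Their second paper \cite{Part2} treats half-duplex networks built from parallel paths or layers.

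For multi-antenna layered networks, the flip-and-forward scheme \cite{YanBel} attains both end points. The whole curve has been attained when each relay layer has two antennas \cite{PLY}, and for chains of relays in which one hop joins the two smallest nodes \cite{GBK2}. A lower bound for acyclic networks with equal antenna numbers is also given in \cite{GBK2}.

\subsubsection{Capacity}
Quantize-map-and-forward relaying, which is nonlinear and uses long random codes, comes within a constant gap of capacity \cite{ADT}. It therefore attains the cut-set DMT of every full-duplex network. For half-duplex networks it attains the cut-set bound of any fixed schedule \cite{PAT}. Schedules that react to the channel can do better \cite{KOD}.

\subsubsection{Codes}
An AF protocol turns the network into a point-to-point MIMO channel. Approximately universal codes \cite{TavVis,Elia} achieve the outage exponent of such a channel, so we work with outage exponents throughout.

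\subsection{Setting and Channel Model}

\subsubsection{Network Representation by a Graph}
A network is a directed graph without loops. Its node set $V$ consists of a source $S$, a sink $D$ and a set $\cR$ of relays. No edge enters $S$ or leaves $D$, and some path joins $S$ to $D$. Node $v$ has $n_v$ antennas, and $m=\sum_v n_v$.

An edge $u\to v$ carries an $n_v\times n_u$ matrix $H_{vu}$ of fading coefficients, and $H_{vu}=0$ when there is no edge. These blocks form a matrix $H$. It has one column for each antenna outside $D$ and one row for each antenna outside $S$. The number of fading coefficients is $N$.

A \emph{state} $\sigma$ specifies, for each half-duplex relay, whether it transmits or listens. Full-duplex relays always do both. Let $H_\sigma$ be $H$ with the columns of non-transmitting relays and the rows of non-listening relays set to zero. In time slot $t$ the transmitted and received vectors satisfy
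\[
 y[t]=H_{\sigma(t)}x[t]+z[t].
\]
A \emph{schedule} is a probability vector $\lambda=(\lambda_\sigma)$ on the states. A full-duplex network has a single state, and for such networks we drop $\lambda$ from the notation.

\subsubsection{Assumptions}
\begin{enumerate}
\item The fading coefficients are independent $\CN(0,1)$ variables and stay constant during a transmission.
\item The noise samples are independent $\CN(0,1)$ variables.
\item The sink knows $H$. The source and the relays do not use it.
\end{enumerate}

\subsubsection{Notation}
Logarithms are natural, and $\rho\ge3$ is the SNR. The \emph{exponent} of a function $P(\rho)$ is $\liminf_{\rho\to\infty}(-\log P(\rho)/\log\rho)$. We write $P\dotle\rho^{-d}$ if the exponent is at least $d$. The submatrix of $X$ with rows $P$ and columns $Q$ is $X[P,Q]$, and $\|X\|$ is the operator norm.

Put $\beta=2+\|H\|_F$. The constant in $O(\log\beta)$ may depend on the network and on the block length, but not on $\rho$, on $H$ or on the cut under consideration. The event $\beta>\log\rho$ has infinite exponent. Hence $O(\log\beta)$ may be read as $o(\log\rho)$ whenever exponents are computed.

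\subsection{Results}

Let $\dAF(r)$ be the best DMT over all AF protocols, as defined in Section~\ref{sec:background}. The results are as follows; see also Table~\ref{tab:summary}.
\begin{enumerate}
\item For every network and every $r>0$, $\dAF(r)$ equals a fractional cut-set bound (Theorem~\ref{thm:main}). An explicit delay-and-forward protocol approaches it.
\item In every full-duplex network, $\dAF(r)\ge M(1-r)^+$. Equality holds if the min-cut rank is one, and so in all single-antenna networks.
\item In fully connected layered networks, $\dAF$ is the lower convex envelope of the cut-set bound. In complete networks it is the cut-set bound itself.
\item In general, AF relaying achieves neither the cut-set bound nor its convex envelope.
\item Half-duplex networks made of parallel paths achieve the cut-set bound with AF relaying, even when a direct link and arbitrary links between relays are both present.
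\end{enumerate}

\begin{table}[t]
\caption{Summary of Results}
\label{tab:summary}
\centering
\begin{tabular}{|l|c|l|c|c|}
\hline
Network & Relays & Optimal AF tradeoff & Meets cut-set bound? & Reference\\
\hline\hline
Arbitrary & FD/HD & $\sup_\lambda\inf_\pi d_{\lambda,\pi}(r)$ & Not always & Theorem~\ref{thm:main}\\
Arbitrary, min-cut rank one & FD & $M(1-r)^+$ & Not always & Theorem~\ref{thm:bounds}\\
Fully connected layered & FD & Convex envelope of $\dcut$ & Iff $\dcut$ is convex & Theorem~\ref{thm:layered}\\
Complete & FD & $d_{n,m-n}(r)$, $n=\min(n_S,n_D)$ & Yes & Theorem~\ref{thm:complete}\\
$K\ge3$ paths, interference, direct link & HD & $(K+1)(1-r)^+$ & Yes & Theorem~\ref{thm:hd}\\
\hline
\end{tabular}
\end{table}

The general formula is variational, as is the ordinary cut-set bound, and we do not reduce it to a closed form for every topology. The converse does not cover schedules that depend on the channel. It covers channel-dependent relay gains only when they are bounded (Remark~\ref{rem:bounded}).

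\subsection{Relation to Existing Literature}

\begin{enumerate}
\item \emph{Arbitrary networks.} Theorem~\ref{thm:main} gives the whole curve whose end points were found in \cite{Part1}. Theorem~\ref{thm:bounds} removes the conditions on the graph and on the antennas from the linear tradeoff of \cite{Part1}. It also shows that this tradeoff is the best possible for single-antenna AF relaying. An upper bound of that form was proved in \cite{GBK1} for one particular scheme.

\item \emph{Layered networks.} Theorem~\ref{thm:layered} allows any number of hops and any layer sizes. It contains the tradeoffs obtained in \cite{PLY} and the full-duplex optimality results of \cite{GBK2}.

\item \emph{Half-duplex networks.} The cut-set bound is achieved in \cite{Part2} for $K\ge3$ paths with interference, or for $K\ge4$ paths with a direct link. Theorem~\ref{thm:hd} allows both at once. In the two-hop case it removes the relay isolation assumed in \cite{YanBelSaf,PAT}. Our protocol is not the sequential slotted AF scheme, and we make no claim about that scheme.

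\item \emph{Techniques.} Varying the relay coefficients to create diversity is the idea of \cite{YanBel,GBK2,PLY}, and delays are used for this purpose in \cite{AKB,Wei}. Expressing transfer minors through a system matrix is standard in algebraic network coding \cite{KM}. Lemma~\ref{lem:duality} rests on Gurvits's capacity method for stable polynomials \cite{Gur}, and is an analytic counterpart of weight splitting for valuated matroids \cite{Mur}. Lemma~\ref{lem:graded} is close to the analysis of Rayleigh product channels in \cite{YanBel}.
\end{enumerate}

\subsection{Outline}

Section~\ref{sec:basic} introduces fractional cuts and relates them to a family of minors of the channel matrix. Section~\ref{sec:main} shows that these minors govern the mutual information of AF protocols, and proves the main theorem. Sections~\ref{sec:fd} and~\ref{sec:hd} evaluate the result for full-duplex and half-duplex networks. The longer technical proofs are in the appendices.

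\section{Basic Results for Cooperative Networks}\label{sec:basic}

\subsection{Background}\label{sec:background}

\subsubsection{The Log-Determinant}
Write $\cL(X)=\log\det(I+XX^\dagger)$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:CB}
 e^{\cL(X)}=\sum_{|P|=|Q|}|\det X[P,Q]|^2,
\end{equation}
where the empty minor equals $1$. If $X$ has $k$ rows and $U,U'$ are square, then
\begin{align}
 \cL(X+Y)&\le\cL(X)+k\log(2+2\|Y\|^2),\label{eq:add}\\
 \cL(UXU')&\le\cL(X)+k\log(1+\|U\|^2\|U'\|^2).\label{eq:mult}
\end{align}
Deleting a column $x$ lowers $\cL(X)$ by an amount between $0$ and $\log(1+\|x\|^2)$.

The DMT of a random matrix $X$ is the exponent of $\Pr\{\cL(\sqrt\rho X)<r\log\rho\}$. For a $p\times q$ Rayleigh matrix it is the convex piecewise-linear function $d_{p,q}(r)$ that joins the points $(k,(p-k)(q-k))$, $0\le k\le\min(p,q)$, and vanishes afterwards \cite{ZheTse}.

\subsubsection{Cut-Set Bound on DMT}
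A cut is a set $\Omega\subset V$ with $S\in\Omega$ and $D\notin\Omega$. Let $H_\Omega$ be the channel matrix from $\Omega$ to its complement, and let $d_\Omega$ be its DMT. No relaying strategy exceeds $\dcut(r)=\min_\Omega d_\Omega(r)$ \cite{YukErk}.

The \emph{min-cut} $M$ is the least number of fading coefficients in any $H_\Omega$. The \emph{min-cut rank} $\rmax$ is the least generic rank of any $H_\Omega$.

\subsubsection{Amplify-and-Forward Protocols}
As in the multiplexing-gain theorem of \cite{Part1}, relays may apply matrices to their stored samples.

\begin{defn}\label{def:af}
An \emph{AF protocol} $\wp$ consists of a block length $T$, states $\sigma(1),\dots,\sigma(T)$, and, for each $\rho$, a source covariance $\Sigma_x$ and relay matrices $A_v$. None of these depends on $H$. Over the block, relay $v$ sends $x_v=A_vy_v$, and each of its outputs uses only samples from earlier slots. Every transmitting node satisfies $\E\|x_v\|^2\le T\rho$, where the average includes the fading.
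\end{defn}

An entry of $A_v$ that reads a slot in which $v$ does not listen, or feeds a slot in which it does not transmit, carries no signal. Such entries are allowed for convenience and can be dropped in practice.

Put $\cH=\diag(H_{\sigma(1)},\dots,H_{\sigma(T)})$ and $A=\diag(A_v)_{v\in\cR}$. Group the rows and columns of $\cH$ by node, using the subscript $R$ for all relays together. By causality, $\cH_{RR}A$ is nilpotent. The sink receives $y_D=Gx_S+w$, where
\begin{align*}
 G&=\cH_{DS}+\cH_{DR}A(I-\cH_{RR}A)^{-1}\cH_{RS},\\
 w&=z_D+\cH_{DR}A(I-\cH_{RR}A)^{-1}z_R .
\end{align*}
Given $H$, the covariance of $w$ satisfies $\Sigma_w\succeq I$. The largest mutual information for the covariance $\Sigma_x$ is
\[
 \cI=\log\det(I+\Sigma_w^{-1}G\Sigma_xG^\dagger).
\]
The DMT $d(\wp,r)$ of the protocol is the exponent of $\Pr\{\cI<Tr\log\rho\}$, and $\dAF(r)=\sup_\wp d(\wp,r)$.

\subsection{Fractional Cuts}

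\begin{defn}
A \emph{fractional cut} is a function $\pi:V\to[0,1]$ with $\pi_S=1$ and $\pi_D=0$. Let $H_\sigma^\pi$ be obtained from $H_\sigma$ by multiplying block $(v,u)$ by $\rho^{(\pi_u-\pi_v)/2}$. The \emph{value} of $\pi$ under the schedule $\lambda$ is
\[
 C_\lambda(\pi)=\sum_\sigma\lambda_\sigma\,\cL(H_\sigma^\pi).
\]
Its DMT $d_{\lambda,\pi}(r)$ is the exponent of $\Pr\{C_\lambda(\pi)<r\log\rho\}$.
\end{defn}

Thus a fractional cut gives the link $u\to v$ the SNR $\rho^{\pi_u-\pi_v}$, and then regards the whole network as one MIMO channel.

\begin{lem}\label{lem:cont}
For all schedules and fractional cuts,
\begin{equation}\label{eq:lip}
 |C_\lambda(\pi)-C_{\lambda'}(\pi')|\le 2m\|\pi-\pi'\|_\infty\log\rho+m\|\lambda-\lambda'\|_1\log(1+\rho\beta^2).
\end{equation}
Moreover, for $0<r'<r$,
\begin{equation}\label{eq:cont}
 d_{\lambda,\pi}(r)\le d_{\lambda,\pi}(r')\le d_{\lambda,\pi}(r)+N(1-r'/r).
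\end{equation}
\end{lem}

\begin{IEEEproof}
See Appendix~\ref{app:cont}.
\end{IEEEproof}

Ordinary cuts are a special case. In a full-duplex network, \eqref{eq:add} gives $C(1_\Omega)=\cL(\sqrt\rho H_\Omega)+O(\log\beta)$. By \eqref{eq:cont}, the DMT of the indicator $1_\Omega$ is then $d_\Omega$.

\subsection{Balanced Minors}

Let $P$ and $Q$ be sets of rows and columns of $\cH$ with $|P|=|Q|$. Write $P_v$ and $Q_v$ for their parts at node $v$.

\begin{defn}
The pair $(P,Q)$ is \emph{balanced} if $|P_v|=|Q_v|$ for every relay $v$. Its \emph{order} is $|Q_S|=|P_D|$, and $\det\cH[P,Q]$ is called a balanced minor. Put
\[
 \Phi(\cH)=\sum_{(P,Q)\ \mathrm{balanced}}\rho^{|Q_S|}\,|\det\cH[P,Q]|^2 .
\]
\end{defn}

Balance is flow conservation: each relay uses as many dimensions for transmitting as for receiving. To connect it with AF protocols, define for any $A=\diag(A_v)$ the system matrix
\[
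 W(\cH,A)=\begin{bmatrix}\cH_{DS}&-\cH_{DR}A\\ \cH_{RS}&I-\cH_{RR}A\end{bmatrix}.
\]

\begin{lem}\label{lem:expand}
Fix $P_D$ and $Q_S$ of equal size. The minor of $W(\cH,A)$ that uses $P_D$, $Q_S$ and all relay rows and columns equals
\begin{equation}\label{eq:expand}
 \sum_{P_R,Q_R}(-1)^{|P_R|}\det\cH[P_D\cup P_R,\,Q_S\cup Q_R]\ \det A[Q_R,P_R],
\end{equation}
and only balanced pairs contribute. If $A$ is causal, this minor also equals $\det G[P_D,Q_S]$.
\end{lem}

\begin{IEEEproof}
Expand the determinant in the diagonal entries contributed by the identity block. This gives a sum over sets $P_R$ of relay rows. The term for $P_R$ is $(-1)^{|P_R|}$ times the determinant of
\[
 \cH[P_D\cup P_R,\ Q_S\cup\text{all relay columns}]\cdot\diag(I,A[\text{all rows},P_R]).
\]
The Cauchy--Binet formula now gives \eqref{eq:expand}. Since $A$ is block diagonal, $\det A[Q_R,P_R]$ vanishes unless the pair is balanced. If $A$ is causal, then $\det(I-\cH_{RR}A)=1$, and $G[P_D,Q_S]$ is the Schur complement of this block.
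\end{IEEEproof}

The next lemma is a max-flow min-cut theorem for balanced minors.

\begin{lem}\label{lem:duality}
Let $\cH$ be formed from $T$ states with frequencies $\lambda$. For every $H$,
\[
 T\min_\pi C_\lambda(\pi)-O(\log\beta)\ \le\ \log\Phi(\cH)\ \le\ T\min_\pi C_\lambda(\pi).
\]
\end{lem}

\begin{IEEEproof}
See Appendix~\ref{app:duality}.
\end{IEEEproof}

\subsection{Two Estimates for Gaussian Matrices}

These estimates are needed only in Sections~\ref{sec:fd} and~\ref{sec:hd}.

\begin{lem}\label{lem:small}
Let $h_1,\dots,h_k$ be independent $\CN(0,1)$ variables. Let $f$ be a polynomial of degree at most one in each of them, in which $h_1\cdots h_k$ has coefficient $\pm1$. Then $\Pr\{|f|^2<\rho^{-x}\}\dotle\rho^{-x}$ for $x\ge0$, uniformly in the other coefficients of $f$.
\end{lem}

\begin{IEEEproof}
For $0<\theta<1$ the number $c_\theta=\sup_b\E|h_1+b|^{-2\theta}$ is finite, because $h_1$ has a bounded density. Hence $\E|ah_1+b|^{-2\theta}\le c_\theta|a|^{-2\theta}$. Integrating one variable at a time gives $\E|f|^{-2\theta}\le c_\theta^k$. Apply Markov's inequality and let $\theta\to1$.
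\end{IEEEproof}

For $s\ge0$ define
\begin{equation}\label{eq:e}
 e_{p,q}(s)=\min_{r\ge0}\{d_{p,q}(r)+sr\}=\min_{0\le\kappa\le\min(p,q)}\{(p-\kappa)(q-\kappa)+s\kappa\},
\end{equation}
where $\kappa$ is an integer. The slopes of $d_{p,q}$ are integers, so $e_{p,q}$ is affine between consecutive integers.

\begin{lem}\label{lem:graded}
Let $X$ have independent entries $X_{ij}\sim\CN(0,w_{ij})$, and let $s\ge0$ be an integer.
\begin{enumerate}
\item $\E e^{-s\cL(X)}$ is non-increasing in each variance $w_{ij}\ge0$.
\item Suppose that $w_{ij}=\rho^{a_j-b_i}$ with $a_j,b_i\in[0,1]$. Put $p(t)=\#\{i:b_i<t\}$ and $q(t)=\#\{j:a_j>t\}$. Then
\[
 \E e^{-s\cL(X)}\dotle\rho^{-\int_0^1e_{p(t),q(t)}(s)\,dt}.
\]
\item $e_{p,q}(s)$ is concave in $p$ for fixed $q$, and in $q$ for fixed $p$.
\end{enumerate}
The last two statements also hold for every real $s\ge0$.
\end{lem}

\begin{IEEEproof}
See Appendix~\ref{app:graded}.
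\end{IEEEproof}

\section{Optimal AF Tradeoff of Arbitrary Networks}\label{sec:main}

\begin{thm}\label{thm:main}
For every network and every $r>0$,
\[
 \dAF(r)=\sup_\lambda\ \inf_\pi\ d_{\lambda,\pi}(r),
\]
where $\lambda$ ranges over schedules and $\pi$ over fractional cuts. The supremum is approached by the delay-and-forward protocols of Section~\ref{sec:daf}. For a full-duplex network, a single sequence of these protocols approaches it for all $r$ at once.
\end{thm}

We prove two bounds on the mutual information that hold for each channel realization. The theorem is deduced from them in Section~\ref{sec:proof}.

\subsection{Converse}

\begin{prop}\label{prop:converse}
Let $\wp$ be an AF protocol whose states have frequencies $\lambda$. There is a constant $c$ such that $\cI\le T\,C_\lambda(\pi)+c$ for all $\rho$, $H$ and $\pi$.
\end{prop}

\begin{IEEEproof}
The relay matrices may be large, so we control the end-to-end channel through the power constraint.

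Regard the balanced minors of order $k$ as polynomials in the fading coefficients, and let $\mathcal P_k$ be their linear span. This space is finite-dimensional and does not depend on $\rho$. Put $\tilde G=\rho^{-1/2}G\Sigma_x^{1/2}$. Neither $A$ nor $\Sigma_x$ depends on $H$. By Lemma~\ref{lem:expand} and the Cauchy--Binet formula, every $k\times k$ minor of $\tilde G$ therefore belongs to $\mathcal P_k$.

The sink never transmits, so the transmitted signals are independent of the matrices $H_{Du}$. Hence
\[
 \rho\,\E\|\tilde G\|_F^2\le\E\|y_D\|^2\le n_D\sum_u\E\|x_u\|^2+Tn_D=O(\rho).
\]
All norms on $\mathcal P_1$ are equivalent, and $(\E|f|^2)^{1/2}$ is one of them. So the entries of $\tilde G$ are polynomials whose coefficients are bounded uniformly in $\rho$. The same is then true of the minors of $\tilde G$.

Choose a basis of $\mathcal P_k$ that consists of balanced minors of order $k$. The $k\times k$ minors of $\tilde G$ lie in a bounded subset of $\mathcal P_k$, so their coordinates in this basis are bounded. At every $H$, the squared modulus of such a minor is thus at most a constant times the sum of $|\det\cH[P,Q]|^2$ over the balanced pairs of order $k$.

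Multiply by $\rho^k$, sum, and use \eqref{eq:CB}. Since $\Sigma_w\succeq I$, we obtain
\[
 \cI\le\cL(\sqrt\rho\,\tilde G)\le\log\Phi(\cH)+c .
\]
Lemma~\ref{lem:duality} completes the proof.
\end{IEEEproof}

\begin{note}\label{rem:bounded}
There is a second converse, which is uniform in $T$ and lets $A$ and $\Sigma_x$ depend on $H$. The Cauchy--Schwarz inequality applied to \eqref{eq:expand} gives $\cL(\sqrt\rho G)\le\log\Phi(\cH)+\cL(A)$. If $\operatorname{Tr}\Sigma_x\le T\rho$, then
\[
 \cI\le\cL(\sqrt\rho G)+\log\det(I+\Sigma_x/\rho)\le\cL(\sqrt\rho G)+T.
\]
Hence
\[
 \cI/T\le C_\lambda(\pi)+1+m\log(1+\|A\|^2).
\]
For a given schedule, therefore, neither channel knowledge nor block lengths that grow with $\rho$ improve the DMT, as long as $\|A\|\le\rho^{o(1)}$.
\end{note}

\subsection{The Delay-and-Forward Protocol}\label{sec:daf}

Let $\lambda$ be a schedule with rational entries and common denominator $F$. A \emph{frame} is a fixed sequence of $F$ states with frequencies $\lambda$. In one frame, relay $v$ has $Fn_v$ input coordinates and $Fn_v$ output coordinates. A \emph{tap} is a pair consisting of an input and an output coordinate of the same relay. Number the taps of the whole network $0,\dots,J-1$, and put $\Delta=2^J$.

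The protocol runs for $B>\Delta$ frames, so that $T=BF$. It starts with empty buffers.
\begin{enumerate}
\item The source uses $\Sigma_x=(\rho/n_S)I$.
\item In frame $b$, tap $j$ adds to its output coordinate $\gamma$ times the value of its input coordinate in frame $b-2^j$.
\end{enumerate}
In a single-antenna full-duplex network, this says that relay $j$ sends $x_j[t]=\gamma\,y_j[t-2^j]$.

For $\gamma\le1$, the relay signals satisfy $\|x_R\|\le\gamma\beta^{O(1)}(\|x_S\|+\|z_R\|)$. All moments of $\beta$ are finite. So a small constant $\gamma\in(0,1]$, independent of $\rho$, meets the power constraint.

\begin{prop}\label{prop:ach}
For every $H$, the delay-and-forward protocol satisfies
\[
 \frac{\cI}{T}\ge\min_\pi C_\lambda(\pi)-\frac{3m\Delta}{B}\log\rho-O(\log\beta).
\]
\end{prop}

\begin{IEEEproof}
Write $C^*=\min_\pi C_\lambda(\pi)$ and $W=W(\cH,A)$. Let $\mu\le Fm$ be the number of relay rows in one frame.

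\emph{Step 1: Passing to the system matrix.} Put $U=I-\cH_{RR}A$. By nilpotency, $\|U^{-1}\|\le\beta^{O(1)}$. Hence $\|\Sigma_w\|\le\beta^{O(1)}$ and $\cI\ge\cL(\sqrt\rho G)-O(\log\beta)$. Now apply \eqref{eq:mult} to the factorization
\[
 W=\begin{bmatrix}I&-\cH_{DR}A\\0&U\end{bmatrix}
   \begin{bmatrix}G&0\\0&I\end{bmatrix}
   \begin{bmatrix}I&0\\U^{-1}\cH_{RS}&I\end{bmatrix}.
\]
The identity block of the middle factor has size $B\mu$, so
\begin{equation}\label{eq:s1}
 \cI\ge\cL(\sqrt\rho W)-B\mu\log\rho-O(\log\beta).
\end{equation}

\emph{Step 2: Making the delays cyclic.} Let $A^\circ$ be defined like $A$, but with frame indices taken modulo $B$. Put $W^\circ=W(\cH,A^\circ)$. The matrices $W$ and $W^\circ$ differ only in relay columns of the last $\Delta$ frames. There are at most $\Delta Fm$ such columns, and deleting them from both matrices gives
\begin{equation}\label{eq:s2}
 \cL(\sqrt\rho W)\ge\cL(\sqrt\rho W^\circ)-\Delta Fm\log\rho-O(\log\beta).
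\end{equation}
Let $\hat\cH$ be the channel matrix of one frame. Let $\hat A(\omega)$ be the one-frame relay matrix with entry $\gamma\omega^{2^j}$ at tap $j$. The matrix $W^\circ$ is block circulant, and the discrete Fourier transform gives
\begin{equation}\label{eq:s3}
 \cL(\sqrt\rho W^\circ)=\sum_{\omega^B=1}\cL\bigl(\sqrt\rho\,W(\hat\cH,\hat A(\omega))\bigr).
\end{equation}

\emph{Step 3: Most frequencies are good.} Let $(P,Q)$ be the balanced pair that gives the largest term of $\Phi(\hat\cH)$, and let $k$ be its order. Let $f(\omega)$ be the minor \eqref{eq:expand} of $W(\hat\cH,\hat A(\omega))$ for these $P_D$ and $Q_S$. It has size $\mu+k$, and it is a polynomial in $\omega$ of degree less than $\Delta$.

Expand the minors of $\hat A(\omega)$ in \eqref{eq:expand}. Each resulting term corresponds to a set $\mathcal J$ of taps, and carries the power of $\omega$ with exponent $\sum_{j\in\mathcal J}2^j$. This exponent determines $\mathcal J$, and $\mathcal J$ determines the relay rows and columns used. So no two terms cancel. Since $(P,Q)$ is balanced, some set of taps matches $P_R$ with $Q_R$. Thus $f$ has a coefficient of modulus at least $\gamma^J|\det\hat\cH[P,Q]|$.

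By Lagrange interpolation, the coefficients of $f$ are bounded by a constant times its largest modulus on any given $\Delta$ of the $B$-th roots of unity. Hence there is a constant $c>0$ such that $|f(\omega)|\ge c\,|\det\hat\cH[P,Q]|$ for at least $B-\Delta$ of these roots. At such a root, \eqref{eq:CB} and Lemma~\ref{lem:duality} show that the term in \eqref{eq:s3} is at least
\[
 (\mu+k)\log\rho+\log|f(\omega)|^2\ \ge\ \mu\log\rho+\log\Phi(\hat\cH)-O(1)\ \ge\ \mu\log\rho+FC^*-O(\log\beta).
\]
The remaining terms are non-negative.

Combining \eqref{eq:s1}--\eqref{eq:s3} gives
\[
 \cI\ge BFC^*-\Delta\,(FC^*+\mu\log\rho+Fm\log\rho)-O(\log\beta).
\]
Finally, $C^*\le m\log\rho+O(\log\beta)$ and $\mu\le Fm$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $\wp$ be an AF protocol with frequencies $\lambda$. By Proposition~\ref{prop:converse}, it is in outage whenever $C_\lambda(\pi)<r\log\rho-c/T$. Hence $d(\wp,r)\le d_{\lambda,\pi}(r')$ for every $\pi$ and every $r'<r$. By \eqref{eq:cont} we may let $r'\to r$. This proves the upper bound.

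For the lower bound, fix $\lambda$ and $\epsilon>0$. Run delay-and-forward with a rational schedule close to $\lambda$ and with $B$ large. Let $\Pi$ be a sufficiently fine finite grid of fractional cuts. By Proposition~\ref{prop:ach} and \eqref{eq:lip},
\[
 \cI/T\ge\min_{\pi\in\Pi}C_\lambda(\pi)-\epsilon\log\rho
\]
whenever $\rho$ is large and $\beta\le\log\rho$. The union bound and \eqref{eq:cont} give
\[
 d(\wp,r)\ge\min_{\pi\in\Pi}d_{\lambda,\pi}(r+\epsilon)\ge\inf_\pi d_{\lambda,\pi}(r)-N\epsilon/r .
\]
The protocol depends on $\lambda$ and $\epsilon$, but not on $r$. Letting $\epsilon\to0$ finishes the proof. \hfill$\blacksquare$

\section{DMT of Full-Duplex Networks}\label{sec:fd}

In this section $\dAF(r)=\inf_\pi d_\pi(r)$.

\subsection{Bounds for Arbitrary Networks}

View the network as a multigraph with one edge for each fading coefficient. The \emph{gain} of a path in this multigraph is the product of its coefficients.

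\begin{lem}\label{lem:path}
If $g$ is the gain of any path from $S$ to $D$, then $\log\Phi(H)\ge\log(\rho|g|^2)-O(\log\beta)$.
\end{lem}

\begin{IEEEproof}
See Appendix~\ref{app:path}.
\end{IEEEproof}

\begin{thm}\label{thm:bounds}
Every full-duplex network satisfies
\[
 \max\{M(1-r)^+,\ (\rmax-r)^+\}\ \le\ \dAF(r)\ \le\ M(1-r/\rmax)^+ .
\]
In particular, if $\rmax=1$, as happens when the source or the sink has one antenna, then $\dAF(r)=M(1-r)^+$.
\end{thm}

\begin{IEEEproof}
By Lemma~\ref{lem:duality}, $C(\pi)\ge\log\Phi(H)$ for every $\pi$.

\emph{First lower bound.} By Menger's theorem the multigraph has $M$ edge-disjoint paths from $S$ to $D$. Their gains are independent. By Lemma~\ref{lem:path}, the event $C(\pi)<r\log\rho$ forces all $M$ gains to satisfy $|g|^2<\rho^{r-1+o(1)}$. Lemma~\ref{lem:small} gives $d_\pi(r)\ge M(1-r)^+$.

\emph{Second lower bound.} Form a graph whose vertices are the nodes, the rows of $H$ and the columns of $H$. Draw arcs from each node to its columns, from its rows to the node, and from a column to a row for each fading coefficient.

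Suppose that deleting a set $X$ of rows and columns separates $S$ from $D$. Let $\Omega$ be the set of nodes that remain reachable from $S$. Then $X$ covers all coefficients of $H_\Omega$, so $|X|\ge\rmax$. By the max-flow min-cut theorem, there are $\rmax$ paths from $S$ to $D$ that share no row or column.

The rows and columns of these paths form a balanced pair $(P,Q)$ of order $\rmax$. The product of the coefficients on the paths is a term of $\det H[P,Q]$. Condition on all other coefficients, and apply Lemma~\ref{lem:small} to $\Phi(H)\ge\rho^{\rmax}|\det H[P,Q]|^2$. This gives $d_\pi(r)\ge(\rmax-r)^+$.

\emph{Upper bound.} Let $H_{\Omega_1}$ have $M$ coefficients, and let $H_{\Omega_2}$ have generic rank $\rmax$. For $a\in[0,1]$ put $\pi=a1_{\Omega_1}+(1-a)1_{\Omega_2}$. With probability of order $\rho^{-aM}$, every coefficient $h$ of $H_{\Omega_1}$ satisfies $|h|^2\le\rho^{-a}$. On this event, scaling $H$ according to $a1_{\Omega_1}$ leaves all its entries bounded by $\beta$.

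The further scaling according to $(1-a)1_{\Omega_2}$ multiplies a squared minor by $\rho^{(1-a)j}$. Here $j$ is the number of its columns in $\Omega_2$ minus the number of its rows in $\Omega_2$. A non-zero term of the minor contains at least $j$ coefficients of $H_{\Omega_2}$, in distinct rows and columns. So $j\le\rmax$ for every non-zero minor. By \eqref{eq:CB},
\[
 C(\pi)\le(1-a)\rmax\log\rho+O(\log\beta).
\]
Thus $d_\pi(r)\le aM$ whenever $(1-a)\rmax<r$.
\end{IEEEproof}

The two bounds have the same end points. Hence one sequence of delay-and-forward protocols attains both the maximum diversity and the maximum multiplexing gain of \cite{Part1}.

\subsection{Layered and Complete Networks}

\begin{defn}
A network is \emph{fully connected layered} if $V$ is partitioned into layers $V_0=\{S\},V_1,\dots,V_L=\{D\}$ such that every edge from $V_{i-1}$ to $V_i$ is present, and no edge leads from $V_i$ to $V_j$ with $j>i+1$. Edges within a layer and backward edges are arbitrary. The total number of antennas in $V_i$ is $\nu_i$.
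\end{defn}

\begin{thm}\label{thm:layered}
In a fully connected layered full-duplex network, $\dAF$ is the lower convex envelope of
\[
 g(r)=\min_{1\le i\le L}d_{\nu_i,\nu_{i-1}}(r).
\]
It is also the lower convex envelope of $\dcut$. So AF relaying achieves the cut-set bound if and only if that bound is convex.
\end{thm}

\begin{IEEEproof}
\emph{Lower bound.} Fix $\pi$, and let $q_i(t)$ be the number of antennas of $V_i$ at nodes with $\pi_v>t$. Let $s$ be an integer. By the first part of Lemma~\ref{lem:graded}, $\E e^{-sC(\pi)}$ can only increase when we delete all edges other than those from each layer to the next. The remaining matrix is block diagonal, with one independent block for each hop. The second part of the lemma gives
\[
 \E e^{-sC(\pi)}\dotle\rho^{-\int_0^1E_t(s)\,dt},\qquad
 E_t(s)=\sum_{i=1}^Le_{\nu_i-q_i(t),\,q_{i-1}(t)}(s).
\]
Since $E_t$ is affine between consecutive integers, H\"older's inequality extends this bound to all real $s\ge0$.

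For $0<t<1$ we have $q_0(t)=\nu_0$ and $q_L(t)=0$. The sum $E_t(s)$ is concave in each of $q_1,\dots,q_{L-1}$ separately. It is therefore smallest at a point where each $q_i$ is $0$ or $\nu_i$. At such a point some hop has $q_{i-1}=\nu_{i-1}$ and $q_i=0$. Hence
\[
 E_t(s)\ge\min_ie_{\nu_i,\nu_{i-1}}(s)=\min_{r'\ge0}\{g(r')+sr'\}.
\]
Markov's inequality gives
\[
 d_\pi(r)\ge\sup_{s\ge0}\ \min_{r'\ge0}\{g(r')+s(r'-r)\}.
\]
Because $g$ is non-increasing, the right side is its lower convex envelope at $r$.

\emph{Upper bound.} Write $d_i=d_{\nu_i,\nu_{i-1}}$, and let $H_i$ be the matrix of hop $i$. The envelope at $r$ has the form $a\,d_i(r_1)+(1-a)\,d_j(r_2)$, where $0<a<1$ and $ar_1+(1-a)r_2=r$. If $i=j$, this is at least $d_i(r)\ge\dAF(r)$ by convexity.

If $i\ne j$, let $\pi$ be constant on each layer, dropping by $a$ across hop $i$ and by $1-a$ across hop $j$. All other edges are scaled by at most $1$. By \eqref{eq:add},
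\[
 C(\pi)=\cL(\rho^{a/2}H_i)+\cL(\rho^{(1-a)/2}H_j)+O(\log\beta).
\]
The two terms are independent. Applying the DMT of a Rayleigh matrix at the SNRs $\rho^a$ and $\rho^{1-a}$ gives
\[
 d_\pi(r+\epsilon)\le a\,d_i(r_1)+(1-a)\,d_j(r_2)
\]
for every $\epsilon>0$. Now use \eqref{eq:cont}.

Finally, $\dAF\le\dcut\le g$, so $\dcut$ and $g$ have the same envelope.
\end{IEEEproof}

\begin{cor}
Suppose that $L\ge3$ and that every relay layer has $\nu$ antennas in total. Then AF relaying achieves the cut-set bound, which is $d_{\nu,\min(n_S,\nu,n_D)}(r)$.
\end{cor}

\begin{IEEEproof}
The function $d_{p,q}$ is symmetric and non-decreasing in $p$ and $q$. So $g$ equals the stated function, which is convex.
\end{IEEEproof}

\begin{thm}\label{thm:complete}
Suppose that a full-duplex network has every edge that does not enter $S$ or leave $D$. Put $n=\min(n_S,n_D)$. Then $\dAF(r)=\dcut(r)=d_{n,m-n}(r)$.
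\end{thm}

\begin{IEEEproof}
One of the cuts $\{S\}$ and $V\setminus\{D\}$ has DMT $d_{n,m-n}$. This gives the upper bound.

For the lower bound, fix $\pi$ and fill the zero blocks $H_{vv}$ with independent $\CN(0,1)$ entries. These blocks are scaled by $\rho^0$. By \eqref{eq:add} and \eqref{eq:cont}, they do not change $d_\pi$. The second part of Lemma~\ref{lem:graded} now applies to the whole matrix.

For almost all $t\in(0,1)$ we have $p(t)+q(t)=m$ and $p(t),q(t)\ge n$. It follows that $d_{p(t),q(t)}\ge d_{n,m-n}$, and hence $e_{p(t),q(t)}\ge e_{n,m-n}$. Markov's inequality and the convexity of $d_{n,m-n}$ give
\[
 d_\pi(r)\ge\sup_{s\ge0}\{e_{n,m-n}(s)-sr\}=d_{n,m-n}(r).
\]
\end{IEEEproof}

With a single relay, Theorem~\ref{thm:complete} covers the full-duplex MIMO relay channel with a direct link.

\subsection{Examples in Which the Cut-Set Bound Is Not Achieved}

\emph{Example 1: A chain of four nodes}

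Let the nodes have $1$, $5$, $2$ and $2$ antennas, in this order. Every cut contains a whole hop, so $\dcut(r)=\min\{5-5r,\,4-3r\}$ for $r\le1$. By Theorem~\ref{thm:layered}, $\dAF(r)=4(1-r)$. AF relaying is thus strictly suboptimal for every $0<r<1$.

\medskip
\emph{Example 2: A network whose cut-set bound is linear}

This example shows that the convex envelope cannot replace the fractional cuts in Theorem~\ref{thm:main}. Let $S$ and $D$ have three antennas each, and let $a_1,a_2,b,c_1,c_2$ be single-antenna relays. For $i=1,2$, the edges are $S\to a_i$ and $c_i\to D$, together with $a_i\to c_i$, $a_i\to b$ and $b\to c_i$. Denote the coefficients of the last three by $h_i$, $g_i$ and $f_i$. We claim that
\[
 \dcut(r)=(4-2r)^+\qquad\text{but}\qquad\dAF(1)\le3/2 .
\]

Every $H_\Omega$ is block diagonal, with a source block, a middle block and a sink block, and these are independent. Say that a block has weight $w$ if its DMT is at least $w-2r$ for all $r$. Splitting the rate among the blocks shows that weights add. Let $k$ be the number of $a_i$ outside $\Omega$ plus the number of $c_i$ inside $\Omega$. We have $d_{1,3}(r)\ge2-2r$ and $d_{2,3}(r)\ge4-2r$, so the source and sink blocks have total weight $2k$.
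\begin{itemize}
\item If $k\ge2$, the total weight is already at least $4$.
\item If $k=1$, the middle block contains some $h_i$ together with $g_i$ or $f_i$. It therefore has weight $2$.
\item If $k=0$, the middle block has the two independent minors $\pm h_1g_2,\pm g_1h_2$, or else $\pm h_1f_2,\pm f_1h_2$. By Lemma~\ref{lem:small} it has weight $4$.
\end{itemize}
Hence $\dcut(r)\ge4-2r$. Equality holds for the cut $\{S,a_1,a_2\}$, as is seen by making its four squared coefficients smaller than $\rho^{r/2-1-\epsilon}$.

Now let $\pi$ equal $1$ on $S,a_1,a_2$, equal $1/2$ on $b$, and vanish elsewhere. Up to $O(\log\beta)$, the value $C(\pi)$ is $\cL(X)$ for
\[
 X=\begin{bmatrix}\rho^{1/4}g_1&\rho^{1/4}g_2&0\\ \rho^{1/2}h_1&0&\rho^{1/4}f_1\\ 0&\rho^{1/2}h_2&\rho^{1/4}f_2\end{bmatrix},
 \qquad \det X=-\rho\,(f_1g_1h_2+f_2g_2h_1).
\]
Consider the event on which
\[
 1\le|f_i|,|g_i|\le2,\qquad|h_1|^2\le\rho^{-1/2},\qquad|f_1g_1h_2+f_2g_2h_1|^2\le\rho^{-1}.
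\]
Its probability is of order $\rho^{-3/2}$. On it, all entries of $X$ are $O(\rho^{1/4})$ and $|\det X|^2\le\rho$. So every squared minor is $O(\rho)$, and $C(\pi)\le\log\rho+O(\log\beta)$. By \eqref{eq:cont}, $\dAF(1)\le d_\pi(1)\le3/2$.

\section{Half-Duplex Networks with Interference and a Direct Link}\label{sec:hd}

Theorem~\ref{thm:main} reduces the design of a half-duplex protocol to the choice of a schedule. No condition on the order in which signals interfere has to be checked.

\begin{thm}\label{thm:hd}
Consider a single-antenna half-duplex network that contains $K$ node-disjoint paths from $S$ to $D$, each with at least one relay. Assume that $K\ge3$, or that $K=2$ and the two path lengths have the same parity. All other edges are arbitrary. Let $\chi=1$ if there is a direct link, and $\chi=0$ otherwise. Then
\[
 \dAF(r)\ge(K+\chi)(1-r)^+ .
\]
If exactly $K+\chi$ edges leave $S$, or exactly $K+\chi$ edges enter $D$, then this is the cut-set bound. It is then optimal among all relaying strategies.
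\end{thm}

\begin{IEEEproof}
Color the path edges with $K$ colors so that consecutive edges differ, the $K$ first edges differ, and the $K$ last edges differ. For $K\ge3$, let path $k$ begin with color $k$ and end with color $k+1$ modulo $K$, and color its interior greedily. For $K=2$, alternate the two colors, starting the two paths with different ones.

In state $c$, a relay transmits if its outgoing path edge has color $c$, and listens otherwise. Let $\lambda$ be uniform on these $K$ states. The edges of color $c$ have distinct transmitters and distinct receivers, and all of them are active in state $c$. Let $f_c$ be the minor of $H$ on these receivers and transmitters.

Fix $\pi$. By \eqref{eq:CB}, $\cL(H_c^\pi)\ge\log(\rho^{w_c}|f_c|^2)$, where $w_c$ is the sum of $\pi_u-\pi_v$ over the edges $u\to v$ of color $c$. The sums telescope along each path, so $\sum_cw_c=K$. Hence
\[
 C_\lambda(\pi)\ge\log\rho+\frac1K\log\Bigl|\prod_cf_c\Bigr|^2 .
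\]
Every path edge has a relay as one of its ends, and that relay has only one incoming and one outgoing path edge. So the coefficient of a path edge occurs only in the minor of its own color. Conditioned on all coefficients off the paths, $\prod_cf_c$ therefore satisfies the hypothesis of Lemma~\ref{lem:small} in the path coefficients. For $r<1$, the conditional probability that $C_\lambda(\pi)<r\log\rho$ is thus $\dotle\rho^{-K(1-r)}$, uniformly in the conditioning.

If there is a direct link $h_0$, it is active in every state, and $C_\lambda(\pi)\ge\log(\rho|h_0|^2)$. The event $C_\lambda(\pi)<r\log\rho$ then also requires $|h_0|^2<\rho^{r-1}$, which contributes a factor $\rho^{-(1-r)}$. So $d_{\lambda,\pi}(r)\ge(K+\chi)(1-r)^+$ for every $\pi$, and Theorem~\ref{thm:main} applies. The last assertion follows from the cut $\{S\}$ or the cut $V\setminus\{D\}$.
\end{IEEEproof}

\begin{cor}
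In the single-antenna two-hop network with a direct link, $K\ge2$ half-duplex relays and arbitrary links between the relays, AF relaying achieves the optimal DMT $(K+1)(1-r)^+$.
\end{cor}

\appendices

\section{Proof of Lemma~\ref{lem:cont}}\label{app:cont}

Replacing $\pi$ by $\pi'$ changes each term of \eqref{eq:CB} by a factor of at most $\rho^{2m\|\pi-\pi'\|_\infty}$. Also $\|H_\sigma^\pi\|^2\le\rho\beta^2$, so that $0\le\cL(H_\sigma^\pi)\le m\log(1+\rho\beta^2)$. These two facts give \eqref{eq:lip}.

The first inequality in \eqref{eq:cont} is clear. For the second, take $1-r'/r<\delta<1$. If $0\le x\le\rho\beta^2$, then
\[
 1+\rho^{-\delta}x\le2\beta^2(1+x)^{1-\delta}.
\]
Apply this to the squared singular values of each $H_\sigma^\pi$. The value of $\pi$ for the channel $\rho^{-\delta/2}H$ is then at most $(1-\delta)C_\lambda(\pi)+O(\log\beta)$.

Let $\mathcal E$ be the set of channels with $C_\lambda(\pi)<r\log\rho$ and $\beta\le\log\rho$. For large $\rho$, every channel in $\rho^{-\delta/2}\mathcal E$ has value less than $r'\log\rho$. The Gaussian density decreases along rays, so
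\[
 \Pr(\rho^{-\delta/2}\mathcal E)\ge\rho^{-\delta N}\Pr(\mathcal E).
\]
Thus $d_{\lambda,\pi}(r')\le d_{\lambda,\pi}(r)+\delta N$. Let $\delta$ decrease to $1-r'/r$.

\section{Proof of Lemma~\ref{lem:duality}}\label{app:duality}

For any real vector $\pi\in\mathbb R^V$, define $\cH^\pi$ by the same scaling as before, and put $\Psi(\pi)=\cL(\cH^\pi)\ge0$. For a fractional cut, $\Psi(\pi)=TC_\lambda(\pi)$. By \eqref{eq:CB},
\begin{equation}\label{eq:Psi}
 e^{\Psi(\pi)}=\sum_{|P|=|Q|}\rho^{\sum_v\pi_v(|Q_v|-|P_v|)}\,|\det\cH[P,Q]|^2 .
\end{equation}
When $\pi_S=1$ and $\pi_D=0$, the balanced terms add up to $\Phi(\cH)$. This proves the upper bound.

For the lower bound, let $m_v$ be the number of rows of node $v$, and let $E_v$ be the coordinate projection onto these rows. Let $\cH_v$ consist of the columns of node $v$. Put $B_v=E_v+\cH_v\cH_v^\dagger$, where $E_S=0$ and $B_D=E_D$. These matrices are positive semidefinite, their sum is positive definite, and
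\begin{equation}\label{eq:det}
 \Psi(\pi)=\log\det\Bigl(\sum_v\rho^{\pi_v}B_v\Bigr)-\sum_vm_v\pi_v\log\rho .
\end{equation}

\emph{Step 1: Extracting the balanced terms.} Consider the polynomial
\[
 p(t)=\det\Bigl(\rho B_S+B_D+\sum_{v\in\cR}t_vB_v\Bigr),
\]
whose degree is at most $mT$. Write $t^{\mathbf m}=\prod_{v\in\cR}t_v^{m_v}$. For $\pi_S=1$, $\pi_D=0$ and $t_v=\rho^{\pi_v}$, equation \eqref{eq:det} gives $p(t)/t^{\mathbf m}=e^{\Psi(\pi)}$. By \eqref{eq:Psi}, the coefficients of $p$ are non-negative, and the coefficient of $t^{\mathbf m}$ is $\Phi(\cH)$.

The polynomial $p$ is \emph{stable}, meaning that it has no zero with all $\operatorname{Im}t_v>0$. Indeed, suppose that the matrix annihilates a vector $x$ at such a point. The imaginary part of its quadratic form gives $B_vx=0$ for all $v\in\cR$. The real part then gives $B_Sx=B_Dx=0$, so $x=0$.

We claim that
\begin{equation}\label{eq:cap}
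 \inf_{t>0}\ p(t)/t^{\mathbf m}\le(mT+1)^{|\cR|}\,\Phi(\cH).
\end{equation}
This is a crude form of Gurvits's inequality \cite{Gur}, and we include the argument. It uses one standard fact: differentiating a stable polynomial, or fixing one of its variables at a real value, gives a stable polynomial or zero \cite[Lemma 2.4]{Wag}.

Fix positive values for all variables except $t_v$. The resulting polynomial $\sum_kq_kt_v^k$ is zero or has only real roots. By Newton's inequalities, its coefficients are log-concave and have no internal zeros. If $q_{m_v}>0$, then $q_{m_v}t_v^{m_v}$ is the largest term for some $t_v>0$. If $q_{m_v}=0$, then all non-zero coefficients lie on one side of the index $m_v$. In both cases,
\[
 \inf_{t_v>0}\ \sum_kq_kt_v^{k-m_v}\le(mT+1)\,q_{m_v}.
\]
As a polynomial in the other variables, $q_{m_v}$ is again stable or zero, and has non-negative coefficients. Induction on the number of variables proves \eqref{eq:cap}.

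So there is a real vector $\pi$ with $\pi_S=1$, $\pi_D=0$ and $\Psi(\pi)\le\log\Phi(\cH)+O(1)$.

\emph{Step 2: Truncating $\pi$.} Put $Y=\sum_v\rho^{\pi_v}B_v$. For $u\ne v$, equation \eqref{eq:det} gives
\[
 \frac{\partial^2\Psi}{\partial\pi_u\partial\pi_v}=-\rho^{\pi_u+\pi_v}(\log\rho)^2\operatorname{Tr}(Y^{-1}B_uY^{-1}B_v)\le0 .
\]
Hence $\Psi$ is submodular:
\[
 \Psi(\pi\wedge\pi')+\Psi(\pi\vee\pi')\le\Psi(\pi)+\Psi(\pi').
\]
For a constant vector $\pi'$ we have $\Psi(\pi')=\cL(\cH)=O(\log\beta)$. Since $\Psi\ge0$, two applications of submodularity give
\[
 \Psi\bigl((\pi\wedge1)\vee0\bigr)\le\Psi(\pi)+2\cL(\cH).
\]
The vector $(\pi\wedge1)\vee0$ is a fractional cut. This proves the lower bound.

\section{Proof of Lemma~\ref{lem:graded}}\label{app:graded}

The case $s=0$ is trivial, so let $s\ge1$ be an integer. Let $U$ be a matrix with $s$ columns and independent $\CN(0,1)$ entries. It has one row $u_j$ for each column $j$ of $X$. Average $\exp(-\|XU\|_F^2)$ first over $U$, and alternatively first over $X$. The two results give
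\begin{equation}\label{eq:swap}
 \E e^{-s\cL(X)}=\E\prod_i\det\Bigl(I_s+\sum_jw_{ij}u_j^\dagger u_j\Bigr)^{-1}.
\end{equation}
This proves the first statement.

Next we show that
\begin{equation}\label{eq:e2}
 e_{p,q}(s)=\min_{0\le k\le\min(q,s)}\{(q-k)(s-k)+pk\},
\end{equation}
where $k$ is an integer. With $\kappa=q-k$, the expression in braces equals $\phi(\kappa)=(p-\kappa)(q-\kappa)+s\kappa$. This is a convex quadratic with $\phi(p)=\phi(q-s)=ps$. If $q-s>p$, the minima in \eqref{eq:e} and \eqref{eq:e2} both equal $ps$. Otherwise both are attained in the common range $\max(0,q-s)\le\kappa\le\min(p,q)$.

By \eqref{eq:e2}, $e_{p,q}(s)$ is a minimum of affine functions of $p$. Together with the symmetry in $p$ and $q$, this proves the third statement.

For the second statement, put $Y=\diag(\rho^{a_j/2})U$. The integrand in \eqref{eq:swap} becomes
\[
 \prod_i\det(I+\rho^{-b_i}Y^\dagger Y)^{-1}\le1 .
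\]
We may restrict to the event $\|U\|\le\log\rho$, whose complement has infinite exponent. Order the $a_j$ decreasingly, and extend the sequence by zeros. Below, $c$ denotes positive constants that do not depend on $\rho$.

\emph{Step 1: Discretization.} Apply Gram--Schmidt orthogonalization with column pivoting to $Y$. The columns are exchangeable, so at the cost of a factor $s!$ we may restrict to the event that no permutation is needed. We obtain a unit upper triangular matrix $R_0$, with $\|R_0\|$ and $\|R_0^{-1}\|$ bounded by a constant. The columns $v_1,\dots,v_s$ of $YR_0$ are orthogonal and have non-increasing norms. These norms are the singular values of $YR_0$, so $\|v_l\|\le c\,\rho^{a_l/2}\log\rho$.

Fix $\epsilon>0$. Let $x_l$ be the least non-negative multiple of $\epsilon$ with $\|v_l\|^2\le\rho^{x_l}$. For large $\rho$,
\begin{equation}\label{eq:xl}
 x_1\ge\dots\ge x_s\ge0,\qquad x_l\le a_l+2\epsilon .
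\end{equation}
So the vector $x$ takes a bounded number of values. Let $\mathcal E_x$ be the event that it takes a given one. For $\tau>0$,
\[
 \det(I+\tau Y^\dagger Y)=\det\bigl(R_0^\dagger R_0+\tau\diag(\|v_l\|^2)\bigr)\ge c\prod_l(1+\tau\|v_l\|^2).
\]
On $\mathcal E_x$, the integrand is therefore at most
\begin{equation}\label{eq:integrand}
 c\,\rho^{-\sum_{i,l}(x_l-b_i)^++O(\epsilon)} .
\end{equation}

\emph{Step 2: The probability of $\mathcal E_x$.} Call a unit upper triangular matrix $R$ \emph{good} if $|(YR)_{jl}|^2\le s\rho^{x_l}$ for all $j$ and $l$.

On $\mathcal E_x$, the matrix $R_0(I+Z)$ is good whenever $Z$ is strictly upper triangular with $|Z_{ll'}|^2\le\rho^{x_{l'}-x_l}$ for $l<l'$. These matrices lie in a fixed bounded set $\mathcal U$. Left multiplication by $R_0$ preserves Lebesgue measure on unit upper triangular matrices. So they occupy a volume $c\,\rho^{-\sum_{l<l'}(x_l-x_{l'})}$.

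Now fix $R$ instead. The rows of $YR$ are independent. Given the entries to its left, $(YR)_{jl}$ is Gaussian with variance $\rho^{a_j}$. So $R$ is good with probability at most $c\,\rho^{-\sum_{j,l}(a_j-x_l)^+}$. Integrating over $R\in\mathcal U$ and using Fubini's theorem, we get
\begin{equation}\label{eq:prob}
 \Pr(\mathcal E_x)\le c\,\rho^{\sum_{l<l'}(x_l-x_{l'})-\sum_{j,l}(a_j-x_l)^+}.
\end{equation}

\emph{Step 3: Summation.} Put $k(t)=\#\{l:x_l>t\}$. With integrals taken over $t>0$,
\begin{align*}
 \sum_{l<l'}(x_l-x_{l'})&=\int k(t)(s-k(t))\,dt,\\
 \sum_{j,l}(a_j-x_l)^+&=\int q(t)(s-k(t))\,dt,\\
 \sum_{i,l}(x_l-b_i)^+&=\int p(t)k(t)\,dt .
\end{align*}
By \eqref{eq:xl}, $k(t)=0$ for $t>1+2\epsilon$. Hence the product of \eqref{eq:integrand} and \eqref{eq:prob} has exponent at least
\[
 \int_0^1\bigl[(q(t)-k(t))(s-k(t))+p(t)k(t)\bigr]\,dt-O(\epsilon).
\]
Also by \eqref{eq:xl}, $k(t)\le q(t-2\epsilon)$ for $t\ge2\epsilon$. Thus $k(t)\le\min(q(t),s)$ outside a set of measure $O(\epsilon)$. For these $t$, \eqref{eq:e2} shows that the bracket is at least $e_{p(t),q(t)}(s)$. Summing over $x$ and letting $\epsilon\to0$ proves the second statement.

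Finally, $e_{p,q}(s)$ is affine in $s$ between consecutive integers. So the third statement extends to real $s$ by taking convex combinations, and the second by H\"older's inequality.

\section{Proof of Lemma~\ref{lem:path}}\label{app:path}

We may assume that $g\ne0$. Put $\Lambda=2\,|V|!\,\beta$. For each edge $u\to v$, let $h^*_{uv}$ be an entry of $H_{vu}$ of largest modulus. Give the edge the positive length $\log(\Lambda/|h^*_{uv}|)$. Let $\delta(v)$ be the distance from $S$ to $v$, and let $S=v_0,v_1,\dots,v_k=D$ be a shortest path.

Take the rows and columns of the $k$ coefficients $h^*_{v_{i-1}v_i}$. They form a balanced pair of order one. Let $X$ be the corresponding submatrix, so that $X_{ij}$ is the channel from an antenna of $v_{j-1}$ to an antenna of $v_i$. By the triangle inequality,
\begin{equation}\label{eq:entry}
 |X_{ij}|\le\Lambda\,e^{\delta(v_{j-1})-\delta(v_i)},
\end{equation}
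with equality for $i=j$. If $j>i$, then $\delta(v_{j-1})\ge\delta(v_i)$ and $|X_{ij}|\le\beta$. In that case \eqref{eq:entry} holds with an extra factor $\beta/\Lambda$.

The product of the right sides of \eqref{eq:entry} along any permutation is $\Lambda^ke^{-\delta(D)}$. Every permutation other than the identity uses an entry with $j>i$. Therefore
\[
 |\det X|\ge\Bigl(1-\frac{k!\,\beta}{\Lambda}\Bigr)\Lambda^ke^{-\delta(D)}\ge\tfrac12\,e^{-\delta(D)} .
\]
The path with gain $g$ has fewer than $|V|$ edges, so $e^{-\delta(D)}\ge|g|\Lambda^{-|V|}$. Since $\Phi(H)\ge\rho|\det X|^2$, the lemma follows.

\end{document}
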